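# Instance-Optimal Sublinear Algorithms for Join Selectivity Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider estimating the size of a join of any fixed number of tables, or any nonnegative sum over such a join, from few probes to the database. Self-joins, cyclic joins and arbitrary predicates are allowed, and tables may contain duplicate rows.

For sorted tables we give an algorithm that is optimal *for every query and on every database*. It returns a $(1\pm\epsilon)$-approximation. The number of rows it reads is within a factor $\mathrm{polylog}/\epsilon^2$ of the number read by any correct algorithm on the same database, even one designed for that database.

The algorithm also works with random-row, degree and neighbor probes. There it is optimal for every equijoin and every database, up to padding the database by a constant factor. Some such allowance is necessary.

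For tables without duplicates, we determine the worst-case probe complexity of every natural join of distinct tables, for all input and output sizes. It is given by explicit linear programs and can be polynomially smaller than the best previous general bound, AGM/OUT.

## 1 Introduction

We consider the task of approximating

$$f(D)=\sum_{t_1,\dots,t_k}c(t_1,\dots,t_k)\,D(t_1)\cdots D(t_k),$$

where $D(u)$ is the number of copies of row $u$ in a database and $c\ge 0$ is a known function. The database can be examined only through probes, and we want to use as few as possible.

Two applications lead to this problem. If $c$ is the indicator of a join predicate, then $f(D)$ is the size of a $k$-way join, which a query optimizer needs when it chooses a plan. If the rows are the edges of a multigraph and $c$ recognizes a fixed pattern, then $f(D)$ is a subgraph count.

Aliakbarpour, Biswas, Gouleakis, Peebles, Rubinfeld and Yodpinyanee [ABG+18] treated stars, which correspond to joining a table with itself on one column. With $N$ rows and answer $T$, they need $\tilde O(N/T^{1/k})$ probes, and they prove nearly matching lower bounds. For general joins the best known bound is $\tilde O(\mathrm{AGM}/T)$ [AKK19, DLT23, KHFH23], where AGM is the largest join size that the table sizes permit [AGM13].

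This leaves two questions. The general bound is far from optimal already for stars, so what is the true cost of a given query? And since a given database may be much easier than the worst one, can an algorithm pay only what that database requires? We answer both.

### 1.1 Our Contribution

Call an algorithm *correct* if, on every database, it approximates $f$ within a factor of $2$ with probability at least $2/3$. Let $\mathrm{OPT}(D)$ be the infimum, over correct algorithms, of the expected number of probes on $D$. The competing algorithm may have $D$ built in, so that it only has to check that its input resembles $D$. Below, $\lambda$ is logarithmic in the size of the database, the number of possible rows and the largest value of $c$.

In our first model, each table is a sorted array and a probe reads one entry.

**Theorem 1.1.** *There is an algorithm that, for every query $f$ and every sorted database $D$, outputs a $(1\pm\epsilon)$-approximation of $f(D)$ with probability at least $2/3$. Its expected number of probes is*

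$$O\big((\mathrm{OPT}(D)+1)\,\lambda^2(\lambda^2+\epsilon^{-2})\big).$$

Thus estimating a join is essentially no harder than verifying the estimate. The sort order need not be related to the query. Binary search shows that some logarithmic overhead is unavoidable.

Our second model extends that of [ABG+18]. A probe fixes the values of some columns of a table and asks for the number of matching rows, or for the $j$-th one. We call this the *key index* model. No algorithm can compete with $\mathrm{OPT}(D)$ itself here (Section 4.2). We compare with a padded database $D^+$ whose table sizes, degrees and join size are within constant factors of those of $D$.

**Theorem 1.2.** *For every equijoin, with or without self-joins, and every database $D$ with key indexes, the same algorithm makes $O\big((\mathrm{OPT}(D^+)+1)(\lambda^2+\epsilon^{-2})\big)$ probes in expectation.*

So for every equijoin the algorithm matches, up to this overhead and constant changes in the parameters, any bound that a correct algorithm achieves in terms of table sizes, degrees and join size.

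Both theorems allow duplicate rows, as SQL and [ABG+18] do. Our third result covers tables that are promised to have none. Consider a natural join of distinct tables $R_e$ of sizes $N_e$ over a set $V$ of attributes. We also write $e$ for the attribute set of $R_e$. Let $K_e\subseteq e$ consist of the attributes that occur in another table.

For $y\in[1,\infty)^V$ put $y(S)=\prod_{v\in S}y_v$. Call $y$ *feasible* if $y(e)\le N_e$ for all $e$. Then $\mathrm{AGM}$ is the maximum of $y(V)$ over feasible $y$. Define

$$\Lambda(T)=\max_e\ \max_{y\text{ feasible}}\ \min\{\,y(K_e),\ y(V)/T\,\}.$$

After taking logarithms, the inner maximum is a linear program.

**Theorem 1.3.** *Fix a natural join of distinct duplicate-free tables with key indexes.*

1. *With probability at least $2/3$, its size can be $(1\pm\epsilon)$-approximated using $\tilde O(\Lambda(T)/\epsilon^2)$ probes, where $T=\max\{1,f(D)\}$. For acyclic joins the running time obeys the same bound.*
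2. *For all sizes $N_e$ and all $T\ge1$ for which $\Lambda(T)$ exceeds a suitable constant, there is a database with table sizes $O(N_e)$ and join size $\Theta(T)$ on which every correct algorithm makes $\Omega(\Lambda(T))$ probes in expectation.*

For example, suppose that all $k$ tables have size $N$ and each has an attribute of its own. Let $\ell\ge2$ be the least number of tables containing a shared attribute. Then $\mathrm{AGM}/T=N^k/T$, whereas $\Lambda(T)=\min\{N,(N^k/T)^{1/\ell}\}$.

| Storage | Queries | Previous general bound | This paper |
|---|---|---|---|
| sorted arrays | all | none in terms of OPT | $\tilde\Theta(\mathrm{OPT}(D)+1)$ on every $D$ |
| key indexes | all equijoins | $\tilde O(N^k/T)$ | $\tilde O(\mathrm{OPT}(D^+)+1)$ on every $D$ |
| key indexes, no duplicates | natural joins of distinct tables | $\tilde O(\mathrm{AGM}/T)$ | $\tilde\Theta(\Lambda(T))$ in the worst case |

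*Table 1: Probe complexities for constant $\epsilon$.*

The optimality in Theorems 1.1 and 1.2 concerns probes. For the usual predicates the running time is polynomial in the number of probes (Section 3.3). These two theorems do not give instance optimality under a promise that a graph is simple.

### 1.2 Our Approaches

Suppose we know how many samples to draw from each part of the database. This determines, for each row, how many extra copies of it could go unnoticed. We call the sampling plan a *certificate* if no $k$ or fewer rows, inserted in such quantities, could add more than $f(D)$ to the answer.

One condition then serves both bounds. Sampling according to a certificate gives an estimator of small variance. Conversely, the probes of any correct algorithm yield a certificate, since otherwise we could hide the offending rows from it.

The difficulty is to find a nearly smallest certificate. The effect of inserting some rows is a partial derivative of $f$ at the unknown $D$, and estimating it seems to require a certificate already.

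We break this circle by descending induction on the order of the derivative. Derivatives of order $k$ are coefficients of $c$, so they are known. A plan that controls all derivatives of order above $j$ lets us estimate those of order $j$, accurately enough to see where the plan is insufficient. There we add one sample to every part involved. Each such step can be charged to the optimal certificate, so the plan never becomes much larger than it.

For Theorem 1.3 we learn all frequent join keys and count the answers built from them exactly. The definition of $\Lambda$ ensures that every other answer is easy to sample.

### 1.3 Related Work

Sublinear star counting goes back to [GRS11], and [ABG+18] introduced random edge probes for it. The bound $\tilde O(\mathrm{AGM}/T)$ was obtained for graphs in [AKK19] and for all joins in [DLT23, KHFH23], following [CY20]. Refinements and extensions appear in [BER21, WT24, ELRR25]. The lower bound for colored patterns in [AKK19] uses probes to the whole graph rather than to individual tables. Hu and Huang [HH26] give optimal algorithms for several families of queries with projection, which we do not treat.

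Instance optimality was formulated in [FLN03]. Guarantees in terms of certificates are known for exact set intersection [DLM00, BK08] and exact joins [NNRR14, ANRR16]. The closest work is by Abo-Khamis, Im, Moseley, Pruhs and Samadian [AIM+20], who estimate join sizes in time polynomial in the size of a smallest *exact* box certificate. That benchmark does not benefit from approximation or randomness. When both tables equal $\{2,4,\dots,2N\}$ it has size $\Omega(N)$, while our algorithm reads $\tilde O(\sqrt N)$ rows. Our benchmark is a form of randomized certificate complexity [Aar08].

We borrow several ideas.

- Acting on every member of a violated constraint is the classical vertex cover argument, also used in [ANRR16, AIM+20].
- Controlling a polynomial through its derivatives follows [KV00], and joining independent samples is analyzed in [HNSS96].
- Proceeding one degree at a time recalls the decision trees of [BBC+01].
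- The halving search is as in [ABG+18].
- Appendix D adapts the frequent/rare split of [GGMS96], the sampler of [KHFH23] and the degree-preserving swaps of [ER18, AKK19].

## 2 Preliminaries

### 2.1 Database Specification

The number $k$ is a constant, there are at most $k$ tables, and each has at most $d=O(1)$ columns. Hidden constants depend only on $k$ and $d$.

Let $U_j$ be the set of possible rows of table $j$, and let $U$ be the disjoint union of these sets. A database is a map $D:U\to\mathbb Z_{\ge0}$ with $N\ge1$ rows in total. The table sizes are known. For $s\subseteq U$, put $D(s)=\sum_{u\in s}D(u)$.

The query is a function $c:U^k\to\mathbb Z_{\ge0}$ with maximum $c_{\max}\ge1$. It is an *equijoin* if it assigns a table to each of the $k$ positions and tests a conjunction of equalities between columns. We set $\lambda=\log_2(2N|U|c_{\max})$, and $\tilde O$ hides powers of $\lambda$. We assume $0<\epsilon\le1$.

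All our lower bounds use the following consequence of correctness.

**Fact 2.1.** *Let $D$ and $D'$ have the same table sizes, with $f(D')>4f(D)$. Run a correct algorithm on both with the same coins. With probability at least $1/3$, some probe is answered differently.*

### 2.2 Query Access

Our algorithm works with any family of subsets of $U$, called *cells*, that includes each $U_j$. Let $L$ bound the number of cells containing any one row. For a cell $s$, the algorithm may request the *count* $D(s)$ or a *random row*, which equals $u\in s$ with probability $D(u)/D(s)$.

**Sorted tables.** Identify $U_j$ with an interval of integers in sort order, and take its dyadic subintervals as cells. Then $L=O(\lambda)$. Two binary searches locate and count a cell in $O(\lambda)$ probes. After that, each random row costs one probe.

**Key indexes.** Column values lie in $[n]$. A *key* names a table and fixes the values of some of its columns. We identify it with the cell of matching rows, so $L\le2^d$. Each key has a list of its rows in an arbitrary order. A probe returns the length of a list or one entry of it. For a table of directed edges, these give random edge, degree, neighbor and pair queries.

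### 2.3 Certificates

A *partial tuple* is an element $t\in U^A$ for some $A\subseteq[k]$, and $|t|=|A|$. Define

$$f_t(D)=\sum_{t'\in U^k,\ t'|_A=t}c(t')\prod_{i\notin A}D(t'_i).$$

We write $f_t$ when $D$ is clear. Thus $f_\emptyset=f(D)$. For every $B$ disjoint from $A$,

$$\sum_{r\in U^B}f_{t\cup r}\prod_{i\in B}D(r_i)=f_t. \tag{1}$$

An *allocation* assigns an integer $q(s)\ge0$ to each cell, with $q(U_j)\ge1$. Its size is $|q|=\sum_s q(s)$. Put

$$w_q(u)=\min_{s\ni u,\ q(s)\ge1}\left\lfloor \frac{D(s)}{q(s)}\right\rfloor,\qquad w_q(t)=\prod_{i\in A}w_q(t_i).$$

The *risk* of $t$ is $f_t\,w_q(t)$. It can only decrease when $q$ grows.

**Definition 2.2.** An allocation is a *certificate* if every partial tuple has risk at most $f(D)$. Let $\mathrm{cert}(D)$ be the least size of a certificate.

Taking $q(U_j)=D(U_j)+1$ shows that $\mathrm{cert}(D)\le N+k$.

As an example, consider the $k$-fold self-join on one column, of size $T$. Here $f_t\le T^{1-|t|/k}$, so allocating $\lceil N/T^{1/k}\rceil$ to the whole table gives a certificate. This is the bound of [ABG+18].

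**Lemma 2.3.**

1. *If $K\ge1$ is an integer and $q(s)\ge Kq'(s)$ for all cells $s\ni u$, then $w_q(u)\le w_{q'}(u)/K$.*
2. *Suppose $q$ is not a certificate, and let $t$ have the fewest entries among partial tuples of risk above $f(D)$. Then $t$ is nonempty, and $w_q(t_i)>D(t_i)$ for every entry.*

*Proof.* The first part follows from $\lfloor x/K\rfloor\le\lfloor x\rfloor/K$. For the second, the empty tuple has risk exactly $f(D)$. If $w_q(t_i)\le D(t_i)$, then by (1), deleting entry $i$ does not decrease the risk. This contradicts the choice of $t$. ∎

## 3 Upper Bounds for Estimating Join Sizes

In this section we show that, for any family of cells, a database can be estimated at nearly the cost of its smallest certificate.

### 3.1 Unbiased Estimator Subroutine

The subroutine estimates all the values $f_t$ from one sample.

**Algorithm 1: Estimate$(q,\eta)$**

1. Set $C=\lceil4\cdot3^k/\eta^2\rceil$.
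2. For each position $i\in[k]$ and each cell $s$ with $q(s),D(s)\ge1$, independently draw $\mathrm{Poisson}(Cq(s))$ random rows from $s$.
3. For each row $u$, let $s(u)$ minimize $D(s)/q(s)$ among cells $s\ni u$ with $q(s)\ge1$. Put $\omega(u)=D(s(u))/(Cq(s(u)))$.
4. Let $X_i(u)$ be $\omega(u)$ times the number of times $u$ was drawn from $s(u)$ for position $i$.
5. For each $t\in U^A$, return $g_t=\sum_{t'|_A=t}c(t')\prod_{i\notin A}X_i(t'_i)$.

It draws $O(|q|/\eta^2)$ random rows in expectation. Its error is governed by

$$M_t(q)=\max_r\ f_{t\cup r}\,w_q(r),$$

where $r$ ranges over partial tuples on positions outside $A$, including the empty one.

**Lemma 3.1.** *For every $t$, we have $\mathrm E[g_t]=f_t$ and $\mathrm{Var}[g_t]\le\eta^2M_t(q)^2/4$. Hence $|g_t-f_t|\le\eta M_t(q)$ with probability at least $3/4$.*

The proof is in Appendix B. Let **Median$(q)$** return the entrywise median of $\Theta(\lambda)$ independent runs of Estimate$(q,1/8)$.

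### 3.2 Full Algorithm

The algorithm keeps an upper bound $\theta$ on $f(D)$ and an allocation $q$ that only grows. It requests the count of a cell when that cell first gets a positive allocation, so it can always evaluate $w_q$.

**Algorithm 2: Count-Join$(\epsilon)$**

1. Set $q=1$ on each table and $q=0$ on all other cells. Set $\theta=c_{\max}N^k$.
2. While $\theta\ge1$:
   - **(a)** For $j=k,k-1,\dots,1$:
     - Set $g=\mathrm{Median}(q)$.
     - While some $t$ with $|t|=j$ has $g_t\,w_q(t)>\theta/2$, add $1$ to $q(s)$ for every cell $s$ containing an entry of $t$.
   - **(b)** If $\mathrm{Median}(q)_\emptyset>\theta/4$, return $\mathrm{Estimate}(q,\epsilon/8)_\emptyset$.
   - **(c)** Halve $\theta$.
3. Return $0$.

**Theorem 3.2.** *Algorithm 2 outputs a $(1\pm\epsilon)$-approximation of $f(D)$ with probability at least $2/3$. In expectation it requests $O(L\,\mathrm{cert}(D))$ counts and $O\big(L\,\mathrm{cert}(D)(\lambda^2+\epsilon^{-2})\big)$ random rows.*

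*Proof.* There are $O(\lambda)$ calls to Median and $2^{O(\lambda)}$ partial tuples. Each call uses fresh randomness. By Lemma 3.1, Theorem A.2 and a union bound, with probability at least $1-1/(20N)$ every call satisfies

$$|g_t-f_t|\le M_t(q)/8\quad\text{for all }t, \tag{2}$$

where $q$ is the allocation at the time of the call. Assume this event. We show inductively that $\theta\ge f(D)$ throughout. This holds initially.

*Controlling the risks.* We claim that after round $j$ of step (a), every $t$ with $|t|\ge j$ has risk at most $\theta$.

Let $q_0$ be the allocation at the start of round $j$. All tuples with more than $j$ entries then have risk at most $\theta$, vacuously so for $j=k$. Fix $t$ with $|t|=j$ and any $q\ge q_0$, and let $\rho=f_tw_q(t)$. For nonempty $r$,

$$f_{t\cup r}\,w_{q_0}(r)\,w_q(t)\le f_{t\cup r}\,w_{q_0}(t\cup r)\le\theta.$$

Hence $M_t(q_0)w_q(t)\le\max\{\rho,\theta\}$, and (2) gives

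$$|g_tw_q(t)-\rho|\le\tfrac18\max\{\rho,\theta\}. \tag{3}$$

If $\rho>\theta$, then $g_tw_q(t)\ge7\rho/8>\theta/2$, so the round cannot end. This proves the claim.

*Correctness.* After step (a) we have $M_\emptyset(q)\le\theta$. The median in step (b) is therefore within $\theta/8$ of $f(D)$.

If the median is at most $\theta/4$, then $f(D)\le\theta/2$, so halving keeps $\theta\ge f(D)$. Otherwise $f(D)>\theta/8$. By Lemma 3.1, the final call then has error at most $\epsilon\theta/8\le\epsilon f(D)$ with probability at least $3/4$.

If step 3 is reached, then $f(D)\le\theta<1$, so $f(D)=0$. The total failure probability is at most $1/4+1/20<1/3$.

*Size of the allocation.* Let $q^*$ be a smallest certificate. Call an iteration of the innermost loop an *update*. By (3), the tuple $t$ that triggers an update has risk $\rho>\theta/4\ge f(D)/4$.

Suppose every cell containing an entry of $t$ had $q(s)\ge4q^*(s)$. Lemma 2.3(1) would give $\rho\le f_tw_{q^*}(t)/4\le f(D)/4$, a contradiction. So each update increases $q(s)$ at a cell where $q(s)<4q^*(s)$.

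There are therefore at most $4\,\mathrm{cert}(D)$ updates in the entire run. Each adds at most $kL$ to $|q|$.

Even if (2) fails, there are at most $kN$ updates. Indeed, a triggering tuple has $w_q(t)>0$, so the update increases some $q(U_j)$ that is at most $N$. The final allocation thus has expected size $O(L\,\mathrm{cert}(D))$.

Given the past, each call to Median draws $O(\lambda|q|)$ rows in expectation, and the final call draws $O(|q|/\epsilon^2)$. Summing proves the theorem. ∎

### 3.3 Running Time and Sampling

Suppose that $c$ is a Boolean combination of comparisons between columns, and that the cells are keys or intervals in lexicographic order. Let $Z$ be the set of values occurring in sampled rows and in the keys or endpoints of cells with $q(s)\ge1$.

Both $g_t$ and $w_q(t)$ depend only on how the values in $t$ compare with each other and with $Z$. It suffices to test tuples built from $Z$ and from at most $kd$ values in each interval that $Z$ leaves. The running time is therefore polynomial in $\lambda$ and the number of probes.

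The algorithm can also sample an answer when $f(D)>0$. In the final call, output $t\in U^k$ with probability $c(t)\prod_iX_i(t_i)/g_\emptyset$, and fail if $g_\emptyset=0$. The desired probability of $t$ is $\mathrm E[c(t)\prod_iX_i(t_i)]/f(D)$. Given (2), the total variation distance is thus at most $\mathrm E|1-g_\emptyset/f(D)|$, which is at most $\epsilon$ by Lemma 3.1. Overall it is at most $\epsilon+1/(20N)$.

## 4 Lower Bounds for Estimating Join Sizes

We now turn any correct algorithm into a certificate.

### 4.1 Lower Bound for Sorted Tables

**Theorem 4.1.** *For sorted tables, $\mathrm{cert}(D)=O(\lambda(\mathrm{OPT}(D)+1))$.*

*Proof.* Let a correct algorithm make $Q$ probes on $D$ in expectation. Give each array position a weight equal to the probability that it is read.

Scan each table while keeping a running sum of weights. Whenever the sum exceeds $1/(10k)$, mark the current position and reset the sum. This marks at most $10kQ$ positions.

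Call a maximal run of unmarked positions a *gap*. Also mark all positions in gaps of length less than $4k$. Now $O(Q+1)$ positions are marked. Every remaining gap has length at least $4k$ and is read with probability at most $1/(10k)$.

Call a row a *pivot* if it occurs at a marked position. Removing the pivots splits the sets $U_j$ into $O(Q+1)$ intervals.

For an interval $I$ between consecutive pivots $a<b$, let $\Gamma(I)$ be the positions between the last marked copy of $a$ and the first marked copy of $b$. If $a$ or $b$ is missing, use the corresponding end of the array. The set $\Gamma(I)$ is a gap or is empty, and it contains all rows of $D$ that lie in $I$.

Set $K=20k4^k$. Split each interval into $O(\lambda)$ dyadic cells and allocate $K$ to each. Allocate at least $1$ to each table and to each pivot's singleton cell. The resulting allocation $q$ has size $O(\lambda(Q+1))$, and

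$$w_q(u)\le|\Gamma(I)|/K\quad\text{for }u\in I. \tag{4}$$

Suppose $q$ is not a certificate, and take $t$ as in Lemma 2.3(2). No entry $t_i$ is a pivot, because pivots have $w_q(u)\le D(u)$. Since $w_q(t_i)\ge1$, each $t_i$ lies in an interval with a nonempty gap.

We rewrite these at most $k$ gaps. In a gap of length $m$, keep a uniformly random set of $\lceil m/2\rceil$ rows. Replace the others by copies of the entries $t_i$ lying in its interval, using at least $\lfloor m/(2k)\rfloor\ge m/(4k)$ copies of each. Then sort the gap. The result is a sorted database $D'$ that agrees with $D$ outside these gaps.

Since $m\ge4k$, any $k$ or fewer given positions are all kept with probability at least $4^{-k}$. Thus, for some choice, the rows kept throughout the database form a database $D_0$ with $f_t(D_0)\ge4^{-k}f_t(D)$. By (4), $D'$ has at least $5\cdot4^kw_q(t_i)$ copies of each $t_i$. Therefore

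$$f(D')\ge f_t(D_0)\prod_iD'(t_i)\ge5f_t(D)\,w_q(t)>5f(D).$$

But the algorithm reads a rewritten gap with probability at most $1/10$. This contradicts Fact 2.1. ∎

Theorem 1.1 follows from Theorems 3.2 and 4.1, with $L=O(\lambda)$ and $O(\lambda)$ probes per count.

Theorem 1.1 also holds if every table ends with a unique row identifier that the query ignores. Our algorithm disregards that column. In the proof above, each inserted row takes the identifier of the row it replaces.

### 4.2 Overview of the Lower Bound Proof for Key Indexes

With key indexes, competing with $\mathrm{OPT}(D)$ is impossible. Join two one-column tables. One holds $m$ copies of $a$ and one copy of $a'$, and the other holds $m$ copies of $b$ and one copy of $b'$. All four values are distinct.

An algorithm designed for this database confirms it with four counts, and reads everything if the check fails. Now choose $a'$ and $b'$ at random from a large domain and place them at random list positions. Any fixed correct algorithm needs $\Omega(m)$ probes on average to rule out $a'=b'$.

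Padding removes this effect, in which known counts exhaust a table. For every copy of a row and every proper subset $S$ of its columns, add a *pad*. It agrees with the row on $S$ and has new values elsewhere. Each new value lies outside $[n]$ and is used only once. Call the result $D^+$.

Every key $s$ over $[n]$ satisfies $D(s)\le D^+(s)\le2^dD(s)$. Replacing each new value by the value it stands for preserves equalities, and maps at most $2^d$ rows to each original row. So for an equijoin,

$$f(D)\le f(D^+)\le2^{dk}f(D). \tag{5}$$

We define $\mathrm{OPT}(D^+)$ over the domain $[n]$ enlarged by $\Theta(N^2)$ values, with a large enough constant.

**Theorem 4.2.** *For every equijoin and every ordering of the lists of $D^+$, we have $\mathrm{cert}(D)=O(\mathrm{OPT}(D^+)+1)$.*

The proof again inserts many copies of a risky tuple. It then deletes and inserts pads to restore every count that the algorithm is likely to check. The details are in Appendix C. Together with Theorem 3.2 and $L\le2^d$, this gives Theorem 1.2.

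## A Useful Inequalities

**Theorem A.1 (Chebyshev).** *For $a>0$, $\Pr[|X-\mathrm EX|\ge a]\le\mathrm{Var}[X]/a^2$.*

**Theorem A.2 (Hoeffding, for medians).** *If each of $m$ independent estimates lies in a given interval with probability at least $3/4$, then their median lies in it with probability at least $1-e^{-m/8}$.*

## B Proof of Lemma 3.1

By Poisson splitting, the variables $X_i(u)$ are independent over all pairs $(i,u)$. They have mean $D(u)$ and variance $\omega(u)D(u)$. Write $X_i(u)=D(u)+Y_i(u)$ and expand:

$$g_t=\sum_{B\subseteq[k]\setminus A}\ \sum_{r\in U^B}f_{t\cup r}\prod_{i\in B}Y_i(r_i).$$

The term $B=\emptyset$ is $f_t$. The other terms have mean zero. They are pairwise uncorrelated, since for any two of them some $Y_i(u)$ occurs in exactly one. Hence

$$\mathrm{Var}[g_t]=\sum_{B\ne\emptyset}\ \sum_{r\in U^B}\Big(f_{t\cup r}\prod_{i\in B}\omega(r_i)\Big)\Big(f_{t\cup r}\prod_{i\in B}D(r_i)\Big).$$

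Only tuples $r$ with all $D(r_i)\ge1$ contribute. For these,

$$\omega(r_i)\le\frac{w_q(r_i)+1}{C}\le\frac{w_q(r_i)+D(r_i)}{C}.$$

Expand the product over $B$, and use (1) to absorb the factors $D(r_i)$. This gives

$$f_{t\cup r}\prod_{i\in B}\omega(r_i)\le\frac1C\sum_{B'\subseteq B}f_{t\cup r|_{B'}}\,w_q(r|_{B'})\le\frac{2^{|B|}}{C}M_t(q).$$

By (1) again, the second factor in the variance sums over $r$ to $f_t\le M_t(q)$. Since $\sum_B2^{|B|}\le3^k$,

$$\mathrm{Var}[g_t]\le3^kM_t(q)^2/C\le\eta^2M_t(q)^2/4.$$

Theorem A.1 gives the last assertion. If $M_t(q)=0$, the estimate is exact. ∎

## C Proof of the Lower Bound for Key Indexes

Let a correct algorithm make $Q$ probes on $D^+$ in expectation. Since $\mathrm{cert}(D)\le N+k$, we may assume $Q\le N$. Set

$$J=k2^d,\qquad K=5\cdot2^{dk},\qquad\gamma=kK2^J.$$

A *pad of $s$* is a pad whose retained columns and values are exactly those fixed by the key $s$. Every key over $[n]$ that leaves a column free has $D(s)$ pads. Among keys over $[n]$, a pad of $s$ belongs only to $s$ and to the keys obtained from $s$ by freeing columns.

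### C.1 The Allocation

Call a key over $[n]$ *watched* if it is a whole table or is probed with probability at least $1/(20J)$. There are $O(Q+1)$ watched keys.

A probe *touches* a pad if it returns that pad or names one of its new values. Let $p(s)$ be the expected number of pads of $s$ that are touched. One probe touches at most $d+1$ pads, so $\sum_sp(s)\le(d+1)Q$.

Put $q(s)=\lceil20J\gamma(1+p(s))\rceil$ for watched keys and $q(s)=0$ for all others. Then $|q|=O(Q+1)$. We show that $q$ is a certificate for $D$.

### C.2 Our Construction

Suppose it is not, and take $t$ as in Lemma 2.3(2). The key fixing all columns of $t_i$ is not watched, since otherwise $w_q(t_i)\le D(t_i)$.

Starting from $D^+$, insert $\mu_i=Kw_q(t_i)$ copies of each entry $t_i$. Let $\mathcal W$ be the set of watched keys containing an entry of $t$. Then $|\mathcal W|\le J$, and $D(s)>0$ for each $s\in\mathcal W$.

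Process the keys of $\mathcal W$ in nonincreasing order of the number of fixed columns. On reaching $s$, let $\xi_s$ be the net increase of its count so far.

- If $\xi_s>0$, delete a uniformly random set of $\xi_s$ pads of $s$.
- If $\xi_s<0$, insert $|\xi_s|$ further pads of $s$, using distinct random unused values.

This restores the count of $s$, and later steps do not affect it. The numbers $\xi_s$ do not depend on the random choices.

We check that enough pads exist. Let $m_s=\sum_{i:\,t_i\in s}\mu_i$. An earlier key $s'$ affects $s$ only if $s'\subseteq s$, in which case $m_{s'}\le m_s$. By induction, the $j$-th key has $|\xi_s|\le2^{j-1}m_s$. Also, $\mu_i\le KD(s)/q(s)$ whenever $t_i\in s$. Hence

$$|\xi_s|\le\gamma D(s)/q(s)\le D(s). \tag{6}$$

In each watched list, put the inserted rows in the positions of the deleted ones. Order the other changed lists arbitrarily. Call the result $D'$.

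The database $D'$ has the same table sizes as $D^+$, and it contains $D$ together with all the inserted copies. By (5),

$$f(D')\ge Kf_t(D)\,w_q(t)>Kf(D)\ge5f(D^+).$$

### C.3 Proof of Theorem 4.2

A key over $[n]$ that contains no entry of $t$ is unchanged. So the runs on $D^+$ and $D'$ agree unless the run on $D^+$ does one of the following.

1. *It probes an unwatched key over $[n]$ containing an entry of $t$.* There are at most $J$ such keys, so this has probability at most $1/20$.
2. *It touches a deleted pad.* By (6), this has probability at most
$$\sum_{s\in\mathcal W}p(s)\,\frac{|\xi_s|}{D(s)}\le\sum_{s\in\mathcal W}\frac{\gamma\,p(s)}{q(s)}\le\frac1{20}.$$
3. *It names a new value of an inserted pad.* There are $O(N)$ such values, and the run names at most $dN$ values in expectation. With a large enough constant in the $\Theta(N^2)$ extra values, this has probability at most $1/20$.

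For some fixed $D'$, the two runs therefore differ with probability at most $3/20$. This contradicts Fact 2.1. ∎

## D Extension to Tables Without Duplicates

This appendix proves Theorem 1.3. Here correctness is required only on duplicate-free databases.

### D.1 Lower Bound

Let $e$ and $y$ attain $\Lambda=\Lambda(T)$. Then $y(K_e)\ge\Lambda$ and $y(V)\ge\Lambda T$. If $y(V\setminus K_e)>T$, decrease coordinates outside $K_e$ until this product equals $T$. Both inequalities remain true. Put

$$n_v=\lceil y_v\rceil,\qquad X=\prod_{v\in K_e}[n_v],\qquad W=\prod_{v\notin K_e}n_v,\qquad h=\lceil T/W\rceil.$$

Then $hW=\Theta(T)$. We also have $|X|/h\ge\Lambda/2$, since either $h=1$ or $h\le2T/W$.

Every table $R_{e'}$ other than $R_e$ is the full product $\prod_{v\in e'}[n_v]$.

The table $R_e$ has one gadget for each $x\in X$. For $S\subseteq K_e$, let $x^S$ be $x$ with each coordinate $v\in S$ replaced by a new value $(x,v)$. An *on* gadget uses all $x^S$ with $|S|$ even, and an *off* gadget uses those with $|S|$ odd. Each $x^S$ is extended in all ways by values $[n_v]$ on the attributes $v\in e\setminus K_e$.

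There are no duplicates, and every table $R_{e'}$, including $R_e$, has $O(N_{e'})$ rows. A row with $S\ne\emptyset$ joins with nothing, because each attribute in $K_e$ occurs in another table. So the join size is $W$ times the number of on gadgets.

Order all lists of $R_e$ gadget by gadget. If a key leaves some $v\in K_e$ free, then toggling $v$ in $S$ shows that each gadget contributes equally many rows in both states. If a key fixes all of $K_e$, at most one gadget can contribute. Thus each probe depends on the state of at most one gadget, which is determined by the probe.

Let $D$ have exactly $h$ on gadgets. The remaining gadgets contain $\Omega(\Lambda)$ disjoint groups of size $4h$. Switching on any one group multiplies the join size by $5$. By Fact 2.1, a correct algorithm on $D$ probes each group with probability at least $1/3$. It therefore makes $\Omega(\Lambda)$ probes in expectation. ∎

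### D.2 Upper Bound

Assume that all tables are nonempty, so $\Lambda(T)\ge1$. Given $\theta\ge T$, put $p=\max\{1,\Lambda(\theta)\}\le\Lambda(T)$. We show how to estimate $f(D)$ within $\eta\theta$, with probability at least $3/4$, using $\tilde O(p/\eta^2)$ probes.

The theorem then follows by halving $\theta$ from $\prod_eN_e$ exactly as in steps 2(b), 2(c) and 3 of Algorithm 2. The tests use medians with $\eta=1/8$, and the final call uses $\eta=\epsilon/8$.

**The walks.** For each $e$, fix an order of $V$ that begins with $K_e$. Walk $e$ assigns the attributes in this order. To assign $v$, it picks one of the $k$ tables uniformly. It draws a random row of that table that agrees with the values chosen so far, and copies its value of $v$. It stops if the table lacks $v$ or has no such row.

Let $\deg_b(\cdot)$ count the rows of $R_b$ that agree with a partial assignment. The probability $P_e$ that the walk produces a given prefix of $x$ is the product, over the attributes $v$ of that prefix, of

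$$\frac1k\sum_{b\ni v}\frac{\deg_b(x_{\le v})}{\deg_b(x_{<v})},$$

with $0/0=0$. It can be computed from $O(1)$ counts. Set $\beta=k^{-|V|}$. Call an assignment $z$ to $K_e$ *heavy for $e$* if $P_e(z)\ge\beta/p$.

**Lemma D.1.** *If $x$ is an answer and $x_{K_e}$ is not heavy for $e$, then $P_e(x)\ge\beta/(p\theta)$.*

*Proof.* Using the order of walk $e$, set

$$y_v=\min_{b\ni v}\frac{\deg_b(x_{<v})}{\deg_b(x_{\le v})}\ge1.$$

For each table $b$ its ratios telescope, so $y(b)\le N_b$ and $y$ is feasible. Each step of the walk chooses $x_v$ with probability at least $1/(ky_v)$. Hence

$$P_e(x_{K_e})\ge\beta/y(K_e)\qquad\text{and}\qquad P_e(x)\ge\beta/y(V).$$

Since $x_{K_e}$ is not heavy, $y(K_e)>p\ge\Lambda(\theta)$. The definition of $\Lambda$ then forces $y(V)/\theta\le p$. ∎

**Answers whose keys are all heavy.** At most $p/\beta$ assignments are heavy for each $e$. Running each walk $O(p\lambda)$ times through $K_e$ finds all of them with probability at least $9/10$. We request their counts.

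The number of answers whose restrictions are all heavy is $\sum_z\prod_e\deg_e(z_{K_e})$. The sum is over assignments $z$ to the shared attributes that are heavy for every $e$. Computing it needs no further probes.

This is a weighted count over tables of size $O(p)$. If the join is acyclic, dynamic programming on a join tree [Yan81] computes it in time $\tilde O(p)$.

**The other answers.** Assign each remaining answer $x$ to the first $e$ for which $x_{K_e}$ is not heavy. This assignment can be computed with $O(1)$ probes.

Run walk $e$. Return $1/P_e(x)$ if it produces an answer $x$ assigned to $e$, and return $0$ otherwise. The mean is the number of answers assigned to $e$. By Lemma D.1, the second moment is at most

$$f(D)\,p\theta/\beta\le p\theta^2/\beta.$$

By Theorem A.1, the average of $O(p/\eta^2)$ runs has error at most $\eta\theta/k$ with probability at least $1-1/(10k)$.

Adding these $k$ averages to the heavy count gives error at most $\eta\theta$ with probability at least $4/5$. This proves Theorem 1.3. ∎
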